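\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\renewcommand\div{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ur}{\underline{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[The prescribed point area estimate in the sphere]{The prescribed point area estimate for minimal submanifolds of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naff and Zhu conjectured a sharp area bound for minimal submanifolds through a prescribed point of a spherical ball of radius less than $\frac{\pi}{2}$. We prove their conjecture in codimensions one and two, for every dimension, radius and point, and we prove their conjecture for the hemisphere in codimensions up to three. In arbitrary codimension, we obtain the bound in any fixed ball once the dimension is large enough.
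\end{abstract}
\maketitle

\section{Introduction}

This paper concerns lower bounds for the area of minimal submanifolds of the unit sphere $\Sph^n$. Fix a geodesic ball $B^n_R\subset\Sph^n$ with centre $o$ and radius $R\in(0,\frac{\pi}{2})$, and a point $y\in B^n_R$. Among the totally geodesic $k$-disks through $y$ with boundary on $\pr B^n_R$, the smallest are those centred at $y$. We call them \emph{orthogonal disks}. Their radius $\ur(y)$ is given by
\[
\cos \ur(y)=\frac{\cos R}{\cos d(o,y)} .
\]
The prescribed point problem asks whether any other minimal submanifold through $y$ can be smaller. Throughout, submanifolds are smooth, compact and embedded, and a submanifold \emph{in} a ball is one contained in its closure.

The Euclidean problem goes back to Alexander, Hoffman and Osserman \cite{AO75,AHO74}, and was solved by Brendle and Hung.

\begin{theorem}[\cite{BH17}]\label{thm:BH}
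Let $\Sigma$ be an $m$-dimensional minimal submanifold in a Euclidean ball of radius $a$, with boundary on the boundary of the ball. If $\Sigma$ contains a point at distance $d<a$ from the centre, then its area is at least that of a flat $m$-disk of radius $\sqrt{a^2-d^2}$. Equality forces $\Sigma$ to be a flat disk.
\end{theorem}

Naff and Zhu \cite{NZ22a} established the corresponding theorem in hyperbolic space, and proposed the following in the sphere (see \cite[Section 5.1]{NZ22a}; we include the equality case).

\begin{conjecture}\label{conj}
Let $\Sigma$ be a $k$-dimensional minimal submanifold in $B^n_R\subset \Sph^n$, where $R<\frac{\pi}{2}$, with $\pr\Sigma\subset\pr B^n_R$. If $y\in\Sigma\cap B^n_R$, then
\[
|\Sigma|\geq|B^k_{\ur(y)}|,
\]
and equality holds only for an orthogonal disk.
\end{conjecture}

They proved this when $k=1$, and when $\cos(d(o,y)+R)\geq\sqrt{2/k}$; a second proof under the latter condition is in \cite{NZ22b}. Their method also works under a weaker, implicit condition, but for $y\neq o$ it gives nothing when $k=2$. Our main result removes all restrictions on $k$, $R$ and $y$ when the codimension is at most two.

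\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds whenever $n\leq k+2$.
\end{theorem}

Naff and Zhu also conjectured the limiting inequality at $R=\frac{\pi}{2}$. They noted that it holds under a free boundary condition, and sketched an argument for embedded two-sided hypersurfaces. Here we can reach one codimension further than in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:hemi}
Let $n\leq k+3$, and let $\Sigma$ be a $k$-dimensional minimal submanifold in the hemisphere $\Sph^n_+$ with $\pr\Sigma\subset\pr\Sph^n_+$. If $\Sigma$ is not contained in $\pr\Sph^n_+$, then
\[
|\Sigma|\geq\tfrac12|\Sph^k|,
\]
and equality holds only for half of a great $k$-sphere.
\end{theorem}

In higher codimension our results are partial.

\begin{theorem}\label{thm:high}
Conjecture \ref{conj} holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $n$ is arbitrary, $k\geq3$ and $\sin^{k-2}\ur(y)\leq\frac{\pi}{8k}$;
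\item $n=k+3$ and $\ur(y)\leq\frac{\pi}{4}$.
\end{enumerate}
\end{theorem}

Since $\ur(y)\leq R$, case (a) shows that for each $R<\frac{\pi}{2}$ the conjecture is true for all $y$ and $n$ as soon as $k\geq k_0(R)$. By contrast, the explicit condition of \cite{NZ22a} requires $d(o,y)+R<\frac{\pi}{2}$ however large $k$ is. Neither that condition nor (a) contains the other. We have not been able to settle Conjecture \ref{conj} in all codimensions.

The proofs in \cite{BH17,NZ22a} apply the divergence theorem to a vector field with a pole at $y$. Our proof of Theorem \ref{thm:main} takes a different route. The height function $\phi=\langle o,\cdot\rangle$ satisfies $\Delta\phi+k\phi=0$ on $\Sigma$, and the conjecture is a sharp bound on its maximum in terms of $|\Sigma|$ and its boundary value. We deduce this bound from a sharp Saint-Venant inequality for the operator $\Delta+k$ on $\Sigma$ (Proposition \ref{prop:SV}), by rearrangement in the manner of Talenti and Chiti \cite{Tal76,Chi82}. This is parallel to the observation in \cite{AHO74} that the Euclidean estimate follows from the isoperimetric inequality.

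The Saint-Venant inequality comes from the Alexandrov--Bakelman--Pucci (ABP) method. Following Cabr\'e's work on domains \cite{Cab08}, Brendle \cite{Br21} used this method to prove the sharp isoperimetric inequality for minimal submanifolds of $\R^n$ in codimension at most two. Han and Xu \cite{HX26} recently reached codimension four, through a finer analysis of the normal slices of the contact set. Those inequalities are not attained by spherical caps, and we need a different family of test functions: given a positive function $f$, we minimise the \emph{quotients}
\[
x\longmapsto\frac{1-\langle\xi,x\rangle}{f(x)},\qquad \xi\in\R^{n+1},\ |\xi|<1.
\]
Such quotients are familiar from the hyperbolic Gauss map \cite{Eps86} and the reflector antenna problem \cite{Wan04}. Their advantage here is that, where $\Delta f+kf\geq0$, the resulting determinant is at most $1$ whatever the value of $f$. An Abel inversion turns this into a sharp bound for the area of the contact set. The inversion requires a monotonicity property of spherical means over the slices (Lemma \ref{lem:means}). That lemma gains two codimensions, as the slice estimate of \cite{HX26} does in Euclidean space.

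Section \ref{sec:prelim} fixes notation and proves the lemma on spherical means. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:hemi} in Section \ref{sec:hemi}. Section \ref{sec:high} contains the proof of Theorem \ref{thm:high}, where case (a) uses a modification of the vector field of \cite{NZ22a}.

\section{Preliminaries}\label{sec:prelim}

The case $k=1$ of Conjecture \ref{conj} is known, and that of Theorem \ref{thm:hemi} is immediate, so we take $k\geq2$. We may always increase $n$ by viewing $\Sph^n$ as a great sphere in $\Sph^{n+1}$.

\subsection{Notation}
We regard $\Sph^n$ as a subset of $\R^{n+1}$, and write $\omega_m$ for the volume of the unit ball of $\R^m$. The symbols $g$, $\nabla$, $\Delta$ and $\div$ refer to the induced metric of $\Sigma$. At $x\in\Sigma$ we have the orthogonal splitting $\R^{n+1}=\R x\oplus T_x\Sigma\oplus N_x$, and the second fundamental form $\II$ of $\Sigma$ in $\Sph^n$ takes values in $N_x$. For $\xi\in\R^{n+1}$, minimality gives
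\begin{equation}\label{eq:linear}
\nabla^2\langle\xi,x\rangle=-\langle\xi,x\rangle g+\langle\II,\xi\rangle,\qquad \Delta\langle\xi,x\rangle=-k\langle\xi,x\rangle .
\end{equation}
We put $\phi(x)=\langle o,x\rangle$. Integrating $\Delta\phi=-k\phi$ shows that a minimal submanifold contained in $\{\phi>0\}$ has no closed component.

Let $B^k_\theta$ be a geodesic ball of radius $\theta$ in $\Sph^k$. Its area is $|\Sph^{k-1}|A(\theta)$, where $A(\theta)=\int_0^\theta\sin^{k-1}r\,dr$. With $r$ the distance from its centre, define $Q:[0,\frac12|\Sph^k|)\to[0,\infty)$ by
\begin{equation}\label{eq:Q}
Q(|B^k_\theta|)=k\int_{B^k_\theta}\Big(\frac{\cos r}{\cos\theta}-1\Big)=|\Sph^{k-1}|\frac{\sin^k\theta}{\cos\theta}-k|B^k_\theta| .
\end{equation}
Differentiating in $\theta$, we find that $Q$ is $C^1$ and increasing, with
\begin{equation}\label{eq:Q'}
Q'(|B^k_\theta|)=\tan^2\theta .
\end{equation}

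\subsection{Spherical means of quasiconcave functions}
For a function $j$ on a Euclidean space, $\bar\jmath(a)$ denotes its mean over the sphere of radius $a$ about the origin.

\begin{lemma}\label{lem:means}
Let $m\geq3$ and $j:\R^m\to[0,1]$, and suppose that $\{j\geq\lambda\}$ is closed and convex for every $\lambda>0$. Set $e(a)=a(1-\bar\jmath(a))$. Then
\begin{equation}\label{eq:means}
e(a')-e(a)\geq\tfrac12(a'-a)(1-\bar\jmath(a))\qquad\text{for }0<a<a'.
\end{equation}
In particular, $e$ is nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The inequality can be rewritten as
\[
a'\bar\jmath(a')-a\bar\jmath(a)\leq\tfrac12(a'-a)(1+\bar\jmath(a)),
\]
and is preserved under averaging in $j$. By averaging over three-dimensional subspaces, and then over superlevel sets, we may assume that $m=3$ and that $j$ is the indicator function of a nonempty closed convex set $C$. If $0\in C$, then $\bar\jmath$ is nonincreasing. The left side is then at most $(a'-a)\bar\jmath(a)$, which suffices.

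Suppose that $0\notin C$. Let $\delta z$, with $|z|=1$, be the point of $C$ nearest to $0$, so that $\langle\cdot,z\rangle\geq\delta$ on $C$. Let $P_a\subset\Sph^2$ be the radial projection of $C\cap\{|\zeta|\leq a\}$, and let $L_a=\{\omega\in P_a: a\omega\notin C\}$. If $\mathfrak m$ is normalised area on $\Sph^2$, then $\bar\jmath(a)=\mathfrak m(P_a)-\mathfrak m(L_a)$. A ray that has left $C$ cannot return to it, so $L_a$ increases with $a$. It is therefore enough to show that
\begin{equation}\label{eq:front}
a'\mathfrak m(P_{a'})-a\,\mathfrak m(P_a)\leq\tfrac12(a'-a).
\end{equation}
As $\mathfrak m(P_a)=0$ for $a\leq\delta$, we may assume that $a\geq\delta$.

By convexity, $P_a$ meets each meridian issuing from $z$ in a closed arc starting at $z$, of length $\vartheta(a)<\frac{\pi}{2}$. Thus $a\,\mathfrak m(P_a)$ is the average over meridians of $\frac12(a-a\cos\vartheta(a))$, and \eqref{eq:front} will follow from
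\[
a\cos\vartheta(a)\leq a'\cos\vartheta(a').
\]
To see this, choose $\zeta\in C$ with $|\zeta|\leq a'$ that projects to the end of the arc of length $\vartheta(a')$. If $|\zeta|\leq a$, then $\vartheta(a)=\vartheta(a')$ and we are done. Otherwise the segment from $\delta z$ to $\zeta$ contains a point $\zeta'\in C$ with $|\zeta'|=a$, which projects to the same meridian. Since $\langle\zeta,z\rangle\geq\delta$,
\[
a\cos\vartheta(a)\leq\langle\zeta',z\rangle\leq\langle\zeta,z\rangle\leq a'\cos\vartheta(a').\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The area estimate follows from a Saint-Venant inequality}
Let $D$ be a $k$-dimensional minimal submanifold with no closed component and with $|D|<\frac12|\Sph^k|$. We say that $D$ \emph{satisfies} (SV) if
\begin{equation}\tag{SV}
\mathcal E(w):=\int_D\big(|\nabla w|^2-kw^2-2kw\big)\geq-Q(|D|)
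\end{equation}
for every smooth $w\geq0$ on $D$ that vanishes on $\pr D$. On $D=B^k_\theta$, equality holds for $w=\frac{\cos r}{\cos\theta}-1$. The following reduction is valid in every codimension.

\begin{proposition}\label{prop:reduction}
Let $\Sigma$ and $y$ be as in Conjecture \ref{conj}. Suppose that every smooth compact domain $D\subset\Sigma$ with $|D|<|B^k_{\ur(y)}|$ satisfies \textup{(SV)}. Then the conclusion of Conjecture \ref{conj} holds for $\Sigma$.
\end{proposition}

\begin{proof}
Write $d=d(o,y)$. We assume that $|\Sigma|=|B^k_\rho|$ with $\rho\leq\ur(y)$, and must show that $\Sigma$ is an orthogonal disk. Let $\phi_{\max}\geq\cos d$ be the maximum of $\phi$ on $\Sigma$, and put $D_t=\Sigma\cap\{\phi\geq t\}$.

The Laplacian of a smooth function vanishes almost everywhere on each of its level sets. As $\Delta\phi=-k\phi<0$, the level sets of $\phi$ are null. Moreover $\phi$ takes every value in $[\cos R,\phi_{\max}]$, because each component of $\Sigma$ reaches $\pr B^n_R$. Hence $t\mapsto|D_t|$ is continuous and strictly decreasing on this interval. We can therefore define a continuous function $\phi^*:[0,\rho]\to[\cos R,\phi_{\max}]$ by $|D_{\phi^*(\theta)}|=|B^k_\theta|$. Set
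\[
H(\theta)=\int_{B^k_\theta}\phi^*(r)=\int_{D_{\phi^*(\theta)}}\phi,\qquad S(\theta)=\int_{B^k_\theta}\cos r .
\]

Let $t=\phi^*(\theta)$ be a regular value of $\phi$, with $0<\theta<\rho$. The function $w=\phi/t-1$ vanishes on $\pr D_t$ and solves $\Delta w+kw+k=0$, so $\mathcal E(w)=-k\int_{D_t}w$. By (SV) and \eqref{eq:Q}, we obtain $H(\theta)/t\leq S(\theta)/\cos\theta$. By Sard's theorem and continuity,
\begin{equation}\label{eq:ODI}
\frac{H(\theta)}{S(\theta)}\leq\frac{\phi^*(\theta)}{\cos\theta}=\frac{H'(\theta)}{S'(\theta)}\qquad\text{for all }\theta\in(0,\rho].
\end{equation}
Thus $H/S$ is nondecreasing, and it tends to $\phi_{\max}$ as $\theta\to0$. Taking $\theta=\rho$ gives
\[
\cos d\leq\phi_{\max}\leq\frac{H(\rho)}{S(\rho)}\leq\frac{\cos R}{\cos\rho}\leq\frac{\cos R}{\cos\ur(y)}=\cos d .
\]
It follows that $\rho=\ur(y)$, which is the area estimate. It also follows that $\phi_{\max}=\cos d$ and that $H/S$ is constant, so $\phi^*(\theta)=\cos d\cos\theta$. In other words, $\phi$ has the same distribution on $\Sigma$ as on an orthogonal disk $\Sigma_0$.

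Now let $\hat\Sigma,\hat\Sigma_0\subset\R^{n+1}$ be the cones over $\Sigma,\Sigma_0$, which are minimal. For $R'\in(d,R)$, let $\mathbb B$ be the closed Euclidean ball with centre $o$ and radius $\sin R'$. The ray through $x\in\Sph^n$ meets $\mathbb B$ exactly when $\phi(x)\geq\cos R'$, and
\[
|\hat\Sigma\cap\mathbb B|=\frac1{k+1}\int_{D_{\cos R'}}(s_+^{k+1}-s_-^{k+1}),\qquad s_\pm=\phi\pm\sqrt{\phi^2-\cos^2R'}.
\]
This depends only on the distribution of $\phi$, so $|\hat\Sigma\cap\mathbb B|=|\hat\Sigma_0\cap\mathbb B|$. The set $\hat\Sigma_0\cap\mathbb B$ is a flat disk whose nearest point to $o$ is $(\cos d)y$, and this point also lies on $\hat\Sigma$. For almost every $R'$, the set $\hat\Sigma\cap\mathbb B$ is a smooth compact submanifold with boundary in $\pr\mathbb B$. It attains equality in Theorem \ref{thm:BH}, and is therefore a flat disk. Hence $D_{\cos R'}$ is a totally geodesic disk, centred at $y$ because $y$ maximises $\phi$. Letting $R'\to R$ finishes the proof.
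\end{proof}

\subsection{Contact sets}
Let $U$ be a nonempty open subset of the interior of a minimal submanifold $\Sigma$, and let $f\in C^2(U)$ be positive. Write
\[
Z=\nabla\log f,\qquad\sigma=\arctan|Z|,\qquad\ell_\xi(x)=1-\langle\xi,x\rangle .
\]
For $x\in U$, define
\begin{align*}
C_x&=\{\xi\in\R^{n+1}:\ \ell_\xi/f\text{ attains its infimum over $U$ at }x\},\\
F_x&=\{x-t(x+Z(x))+v:\ t\in\R,\ v\in N_x\}.
\end{align*}
The set $C_x$ is closed and convex, being cut out by affine inequalities in $\xi$. The affine space $F_x$ has dimension $n-k+1$ and lies at distance $\sin\sigma(x)$ from the origin. For $\xi=x-t(x+Z)+v\in F_x$ we have $t=\ell_\xi(x)$, and we define a symmetric form on $T_x\Sigma$ by
\begin{equation}\label{eq:M}
M_x(\xi)=(1-t)g-t\frac{\nabla^2f}{f}-\langle\II,v\rangle .
\end{equation}
It depends affinely on $\xi$. By minimality,
\begin{equation}\label{eq:trM}
\tr M_x(\xi)=k-\frac{t}{f}(\Delta f+kf).
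\end{equation}

\begin{lemma}\label{lem:area}
We have $C_x\subset F_x$, and $M_x\geq0$ on $C_x$. If $E$ is a Borel subset of the open unit ball of $\R^{n+1}$ and $E\subset\bigcup_{x\in U}C_x$, then
\begin{equation}\label{eq:area}
|E|=\int_U\cos\sigma(x)\Big(\int_{C_x\cap E}\det M_x\,d\mathcal H^{n-k+1}\Big)dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in C_x$ and $t=\ell_\xi(x)$. The function $\ell_\xi-\frac{t}{f(x)}f$ is nonnegative on $U$ and vanishes at $x$. The vanishing of its gradient says that the component of $\xi$ in $T_x\Sigma$ is $-tZ$. As $\langle\xi,x\rangle=1-t$, this means $\xi\in F_x$. By \eqref{eq:linear}, its Hessian at $x$ is $M_x(\xi)$, which is thus nonnegative.

Consider the $C^1$ map $\Phi(x,t,v)=x-t(x+Z)+v$. Its derivative in $t$ is $-(x+Z)$, and its derivative in $v$ is the identity of $N_x$. Identify symmetric forms with endomorphisms. Modulo $N_x$, the derivative of $\Phi$ along $X\in T_x\Sigma$ is
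\[
(1-t)X-t\nabla_XZ+t\langle X,Z\rangle x-\langle\II,v\rangle X .
\]
Modulo $x+Z$ we may replace $x$ by $-Z$. Since $\nabla Z+Z\otimes Z=\nabla^2f/f$, the expression then becomes $M_xX$. So the Jacobian of $\Phi$ with respect to $dx\,dt\,dv$ is $|\det M_x|$. Also, $dt\,dv=\cos\sigma\,d\mathcal H^{n-k+1}$ on $F_x$, because $|x+Z|=1/\cos\sigma$.

Finally, the function $\xi\mapsto\inf_U\ell_\xi/f$ is finite and concave on the unit ball, hence differentiable almost everywhere there. At a point of differentiability $\xi\in C_x$ its gradient is $-x/f(x)$, which determines the unit vector $x$. Thus almost every $\xi\in E$ belongs to exactly one $C_x$, and \eqref{eq:area} is the area formula for $\Phi$.
\end{proof}

It is important below that \eqref{eq:area} is an identity, since we will differentiate it.

\begin{proposition}\label{prop:contact}
Let $n=k+2$ and $\theta\in(0,\frac{\pi}{2})$. Suppose that $\ell_\xi/f$ attains its infimum over $U$ whenever $|\xi|\leq\sin\theta$, and let $\cC\subset U$ be the set of all the resulting minimum points. If $\Delta f+kf\geq0$ on $\cC$, then
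\[
|\cC|\geq|B^k_\theta| .
\]
\end{proposition}

\begin{proof}
The set $\cC$ is relatively closed in $U$. Put
\[
T=\sin^2\theta,\qquad\beta=\sin^2\sigma,\qquad a_x(b)=\sqrt{(b-\beta(x))_+}.
\]
For $x\in\cC$, regard $F_x$ as a copy of $\R^3$ whose origin is the point nearest to $0\in\R^{n+1}$. Let $j_x$ equal $\det M_x$ on $C_x\cap\{|\xi|^2\leq T\}$, and zero elsewhere on $F_x$. On the former set $t>0$, so \eqref{eq:trM} and the arithmetic-geometric mean inequality give $0\leq j_x\leq1$. As $\det^{1/k}$ is concave on nonnegative forms, $j_x$ satisfies the hypotheses of Lemma \ref{lem:means}. Let $e_x$ be the function associated with $j_x$ in that lemma.

Applying Lemma \ref{lem:area} to $E=\{|\xi|^2<b\}$, we obtain
\begin{equation}\label{eq:balls}
\omega_{k+3}\,b^{\frac{k+3}2}=\int_{\cC}\cos\sigma\int_0^{a_x(b)}4\pi a^2\,\bar\jmath_x(a)\,da\,dx\qquad(0<b<T).
\end{equation}
The inner integral equals $2\pi\int_0^b a_x(s)\bar\jmath_x(a_x(s))\,ds$, and $(k+3)\omega_{k+3}=2\pi\omega_{k+1}$. So for almost every $b\in(0,T)$,
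\[
\Psi_0(b):=\tfrac12\omega_{k+1}b^{\frac{k+1}2}=\int_{\cC}\cos\sigma\;a_x(b)\,\bar\jmath_x(a_x(b))\,dx .
\]
Define $\Psi(b)=\int_{\cC}\cos\sigma\,a_x(b)\,dx$. By Tonelli's theorem $\Psi$ is absolutely continuous, with
\[
\Psi'(b)=\int_{\cC\cap\{\beta<b\}}\frac{\cos\sigma}{2\sqrt{b-\beta}}\,dx .
\]
The difference $\cD=\Psi-\Psi_0$ satisfies
\begin{equation}\label{eq:deficit}
\cD(b)=\int_{\cC}\cos\sigma\;e_x(a_x(b))\,dx
\end{equation}
for almost every $b$. By Lemma \ref{lem:means} and continuity, $\cD$ is nondecreasing on $[0,T]$.

To recover the area, we use the positive kernel
\[
K_T(b)=\frac2\pi\,\frac{\sqrt{1-T}}{(1-b)\sqrt{T-b}} .
\]
For $0\leq\beta<T$, the substitution $b=\beta\cos^2\psi+T\sin^2\psi$ shows that
\[
\int_\beta^TK_T(b)\frac{\sqrt{1-\beta}}{2\sqrt{b-\beta}}\,db=\frac2\pi\int_0^{\pi/2}\frac{\sqrt{(1-T)(1-\beta)}\;d\psi}{(1-\beta)\cos^2\psi+(1-T)\sin^2\psi}=1 .
\]
As $\cos\sigma=\sqrt{1-\beta}$, it follows that $\int_0^TK_T\Psi'=|\cC\cap\{\sigma<\theta\}|$. On the other hand,
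\[
\Psi_0(b)=\int_{\R^k}\sqrt{(b-|z|^2)_+}\,dz=\int_{B^k_\theta}\cos r\sqrt{(b-\sin^2r)_+}\,.
\]
That is, $\Psi_0$ is the function $\Psi$ formed from $B^k_\theta$ and $r$ in place of $\cC$ and $\sigma$. The same computation gives $\int_0^TK_T\Psi_0'=|B^k_\theta|$. We conclude that
\begin{equation}\label{eq:abel}
|\cC|-|B^k_\theta|\geq\int_0^TK_T(b)\,\cD'(b)\,db\geq0 .\qedhere
\end{equation}
\end{proof}

\subsection{The Saint-Venant inequality}
To apply Proposition \ref{prop:contact}, we need a function that is steep enough along the edge of its domain to keep the minimum points inside. We obtain one by minimising $\mathcal E$ plus a penalty on the area of the support. This is a functional of Alt--Caffarelli type \cite{AC81}. We smooth it as in \cite{BCN90}, so that no free boundary regularity is needed.

\begin{proposition}\label{prop:SV}
Let $D\subset\Sph^{k+2}$ be a $k$-dimensional minimal submanifold with no closed component and with $|D|<\frac12|\Sph^k|$. Then $D$ satisfies \textup{(SV)}.
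\end{proposition}

\begin{proof}
Suppose that (SV) fails for some $w$, and let $L=\max w$. Choose $\varepsilon>0$ and $c_0>0$ with
\[
\mathcal E(w)+(1+\varepsilon)Q(|D|)\leq-2c_0 .
\]
Let $\delta\in(0,1)$ be small. Below, $c$ and $C$ denote positive constants that do not depend on $\delta$.

\emph{Step 1: a penalised minimiser.} For $s\geq0$, set
\[
\gamma(s)=1-(1-s/\delta)_+^2,\qquad G(s)=k\int_0^s(1+\min\{\tau,L\})\gamma(\tau)\,d\tau .
\]
The even extensions of $\gamma^2$ and $G$ have bounded, Lipschitz derivatives. For $v\in H^1_0(D)$, define
\[
J(v)=\int_D\big(|\nabla v|^2-2G(|v|)\big)+(1+\varepsilon)\,Q\Big(\int_D\gamma(|v|)^2\Big).
\]
By the Poincar\'e inequality and Rellich's theorem, $J$ has a minimiser $v$, and we may take $v\geq0$. Since $G(w)\geq kw+\frac k2w^2-2k\delta$, for small $\delta$ we have
\[
J(v)\leq J(w)\leq-c_0 .
\]

Put $V=\int_D\gamma(v)^2\leq|D|$. From $G(s)\leq k(1+L)s\gamma(s)$ and the Poincar\'e inequality,
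\[
2\int_DG(v)\leq2k(1+L)\|v\|_{L^2}V^{1/2}\leq\int_D|\nabla v|^2+CV .
\]
Hence $J(v)\geq-CV$, and so $V\geq c$. Also $v>\delta$ somewhere when $\delta$ is small, for otherwise $J(v)\geq-4k\delta|D|$. Define $\theta_0,\theta\in(0,\frac{\pi}{2})$ and $\Lambda>0$ by
\[
|B^k_{\theta_0}|=V,\qquad\tan^2\theta=(1+\tfrac\varepsilon2)\tan^2\theta_0,\qquad\Lambda=(1+\varepsilon)\tan^2\theta_0 .
\]
As $c\leq V\leq|D|$, both angles stay in a fixed compact subset of $(0,\frac{\pi}{2})$. Consequently
\begin{equation}\label{eq:gain}
|B^k_\theta|\geq(1+c)V .
\end{equation}
By \eqref{eq:Q'}, the Euler--Lagrange equation is
\[
\Delta v=\gamma(v)\big(\Lambda\gamma'(v)-k(1+\min\{v,L\})\big).
\]
Its right side is a bounded Lipschitz function of $v$. So $v\in C^2(D)$, and $v=0$ on $\pr D$.

\emph{Step 2: the test function.} On $\{v>0\}$, set
\[
f=1+2\delta+\int_\delta^v\frac{ds}{\gamma(s)} .
\]
This is a $C^2$ function, and it satisfies
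\begin{equation}\label{eq:f}
\Delta f=\gamma'(v)\big(\Lambda-|\nabla f|^2\big)-k(1+\min\{v,L\}).
\end{equation}
Note that $f=1+\delta+v$ where $v\geq\delta$, and that $f\to-\infty$ as $v\to0$. Thus $U=\{f>0\}$ is nonempty, its closure is a compact subset of the interior of $D$, and $f=0$ on $\pr U$. If $|\xi|\leq\sin\theta$, then $\ell_\xi\geq1-\sin\theta\geq c$, so $\ell_\xi/f$ attains its infimum over $U$. Let $\cC$ be the set of minimum points, as in Proposition \ref{prop:contact}.

\emph{Step 3: the contact set.} We claim that, for small $\delta$,
\begin{equation}\label{eq:claim}
\Delta f+kf\geq0\quad\text{and}\quad\gamma(v)^2\geq1-C\delta^2\qquad\text{on }\cC .
\end{equation}
Where $v\geq\delta$, this is immediate from \eqref{eq:f}, as $\gamma(v)=1$ and $\gamma'(v)=0$.

Now let $x\in\cC$ with $v(x)<\delta$, and choose $\xi\in C_x$ with $|\xi|\leq\sin\theta$. Since $\xi\in F_x$, we have $\sigma(x)\leq\theta$. Therefore $|\nabla f|\leq f\tan\theta\leq(1+2\delta)\tan\theta$ at $x$, and for small $\delta$ this gives
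\[
\Lambda-|\nabla f|^2\geq c .
\]
Next, $\tr M_x(\xi)\geq0$ and \eqref{eq:trM} imply $\Delta f\leq kf/\ell_\xi\leq C$ at $x$. Comparing with \eqref{eq:f}, we find that
\[
\frac2\delta\Big(1-\frac v\delta\Big)=\gamma'(v)\leq C .
\]
Hence $\gamma(v)\geq1-C\delta^2$, which yields the second assertion of \eqref{eq:claim}, and $v\geq\delta/2$ for small $\delta$. As $\gamma\geq\frac34$ on $[\delta/2,\delta]$, it follows that $f\geq1+\delta\geq1+v$ at $x$. The first term on the right of \eqref{eq:f} is nonnegative, so $\Delta f\geq-k(1+v)\geq-kf$. This proves \eqref{eq:claim}.

Proposition \ref{prop:contact} now applies. Together with \eqref{eq:claim} and \eqref{eq:gain}, it gives
\[
V\geq(1-C\delta^2)|\cC|\geq(1-C\delta^2)|B^k_\theta|\geq(1-C\delta^2)(1+c)V .
\]
This is impossible for small $\delta$.
\end{proof}

\subsection{The prescribed point estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
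We may take $n=k+2$. Since $\phi>0$ on $\Sigma$, no domain in $\Sigma$ has a closed component, and $|B^k_{\ur(y)}|<\frac12|\Sph^k|$. So Proposition \ref{prop:SV} supplies the hypothesis of Proposition \ref{prop:reduction}.
\end{proof}

\section{The hemisphere}\label{sec:hemi}

In the hemisphere we can take $f$ to be the height function itself. Because it is linear, one of the parameters $\xi$ becomes redundant, and this accounts for the extra codimension.

\begin{proof}[Proof of Theorem \ref{thm:hemi}]
We may take $n=k+3$ and $\Sph^n_+=\{\phi\geq0\}$. Let $U=\Sigma\cap\{\phi>0\}$ and $f=\phi$. For $|\xi|<1$, the function $\ell_\xi/\phi$ blows up along $\pr U$, and so attains its infimum over $U$.

Write $o^N$ for the component of $o$ in $N_x$. Then $o=\phi(x+Z)+o^N$, so $F_x$ is invariant under translation by multiples of $o$. The same is true of $C_x$, since $\ell_{\xi+so}/\phi=\ell_\xi/\phi-s$. By \eqref{eq:linear} and \eqref{eq:M},
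\begin{equation}\label{eq:Mhemi}
M_x(\xi)=g-\big\langle\II,\,v+t\,o^N/\phi\big\rangle .
\end{equation}
This too is invariant under these translations, and it has trace $k$.

The affine space $F'_x=F_x\cap o^\perp$ has dimension three and lies at distance $\sin\sigma$ from $0$. As before, we place its origin at the point nearest to $0$. Define $j_x$ on $F'_x$ to be $\det M_x$ on $C_x$ and zero elsewhere. It satisfies the hypotheses of Lemma \ref{lem:means}. For $b<1$ and small $s>0$, apply Lemma \ref{lem:area} to
\[
E=\{\xi\in o^\perp:|\xi|^2<b\}+[0,s]\,o,
\]
and divide by $s$. As $\dim o^\perp=k+3$, the result is \eqref{eq:balls} with $\cC=U$, for every $b\in(0,1)$. The rest of the proof of Proposition \ref{prop:contact} used only that identity and Lemma \ref{lem:means}. So \eqref{eq:deficit} and \eqref{eq:abel} hold with $\cC=U$ for every $\theta<\frac{\pi}{2}$, and letting $\theta\to\frac{\pi}{2}$ gives $|U|\geq\frac12|\Sph^k|$.

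For the equality case, suppose that $\II$ does not vanish identically on $U$. Choose a compact set $Y\subset U$ of positive area on which $\II\neq0$, and choose $b_0\in(\max_Y\beta,1)$. Let $\hat\jmath_x\geq j_x$ equal $\det M_x$ where $M_x\geq0$, and zero elsewhere. This function is continuous in $x$ and $\xi$, is at most $1$, and equals $1$ only where $M_x=g$. For $x\in Y$, formula \eqref{eq:Mhemi} shows that $M_x$ is nonconstant on $F_x$, hence also on $F'_x$. So $\hat\jmath_x$ has mean less than $1$ on every sphere of positive radius in $F'_x$. By compactness, there is $\eta>0$ such that
\[
\bar\jmath_x(a_x(b))\leq1-2\eta\qquad\text{for }x\in Y,\ b\in[b_0,1).
\]
For $b_0\leq b<b'<1$ and $x\in Y$, we have $a_x(b')-a_x(b)\geq(b'-b)/(2\cos\sigma)$. Hence \eqref{eq:means} and \eqref{eq:deficit} give $\cD'\geq\frac12\eta|Y|$ almost everywhere on $(b_0,1)$. Moreover,
\[
\int_{b_0}^TK_T(b)\,db=\frac4\pi\arctan\sqrt{\frac{T-b_0}{1-T}}\longrightarrow2\qquad\text{as }T\to1 .
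\]
Thus \eqref{eq:abel} yields $|U|\geq\frac12|\Sph^k|+\eta|Y|$.

Consequently, if $|\Sigma|=\frac12|\Sph^k|$ then $U$ is totally geodesic. Since $\pr\Sigma\subset\{\phi=0\}$, each component of $U$ is an open half of a great $k$-sphere. Comparing areas, $\Sigma$ is the closure of a single such component.
\end{proof}

\section{Higher codimension}\label{sec:high}

\subsection{Arbitrary codimension}
We make two changes to the vector field of \cite{NZ22a}. Its pole is placed at a point of $\Sigma$ nearest to $o$, and the function that prescribes its zero set is replaced by a tangent line. The second change removes the term whose sign caused the restriction in \cite{NZ22a}, and the first ensures that the field still has compact support.

\begin{proof}[Proof of Theorem \ref{thm:high}\textup{(a)}]
Write $\rho=\ur(y)$, $c=\cos\rho$ and $h(p)=(1-p^2)^{\frac{k-2}2}$. Then $A(\arccos p)=\int_p^1h$, and the hypothesis reads $h(c)\leq\frac{\pi}{8k}$. It implies $c^2>2/k$, because $h(\sqrt{2/k})>1/e>\frac{\pi}{8k}$.

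\emph{Step 1: the tangent line.} For $\lambda\geq c$, let $\mathcal A(\lambda)=A(\arccos(c/\lambda))$. Its tangent line at $\lambda=1$ is
\[
\alpha(\lambda)=A(\rho)+\kappa(\lambda-1),\qquad\kappa=c\,h(c)>0 .
\]
Put $p_1=\sqrt{\pi/(8k)}<c$. Since $A(\rho)\leq(1-c)h(c)$, we have
\[
\alpha(1/p_1)\leq h(c)\big(1-c+c(1/p_1-1)\big)\leq h(c)/p_1\leq p_1 .
\]
The integrals $I_m=\int_0^{\pi/2}\sin^m$ satisfy $I_{k-1}^2\geq I_{k-1}I_k=\frac{\pi}{2k}$. Hence $\int_{p_1}^1h\geq I_{k-1}-p_1\geq p_1$, and so
\begin{equation}\label{eq:close}
\alpha(1/p_1)\leq A(\arccos p_1)<\mathcal A(1/p_1).
\end{equation}
Next, $\mathcal A'(\lambda)=z^2h(z)/c$ with $z=c/\lambda$. The function $z^2h(z)$ increases for $z^2<2/k$ and decreases for $z^2>2/k$. Thus $\mathcal A$ is convex on $[c,c\sqrt{k/2}]$, an interval containing $1$, and concave afterwards. Together with \eqref{eq:close}, this gives
\begin{equation}\label{eq:below}
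\alpha\leq\mathcal A\qquad\text{on }[c,1/p_1].
\end{equation}
In particular $\alpha(c)\leq0$.

\emph{Step 2: the domain.} Let $y'\in\Sigma$ be a maximum point of $\phi$, taking $y'=y$ if $y$ is one. Set
\[
\varphi=\phi/\phi(y')\leq1,\qquad r=d(y',\cdot),\qquad p=\cos r=\langle y',\cdot\rangle .
\]
On $\pr\Sigma$ we have $\varphi\leq c$. On $\{p>0\}$, let $\lambda=\varphi/p$. Then $\lambda(y')=1$, and $\div(p^2\nabla\lambda)=p\Delta\varphi-\varphi\Delta p=0$ by \eqref{eq:linear}. Define
\[
\Omega=\{x\in\Sigma:\ p>p_1,\ A(r)<\alpha(\lambda)\},
\]
an open set containing $y'$. On $\Omega$ we have $\lambda<1/p_1$, and $\lambda>c$ since $\alpha(\lambda)>0$. So \eqref{eq:below} gives $A(r)<\mathcal A(\lambda)$, which says that $\varphi>c$. Thus $\Omega$ lies in the interior of $\Sigma$.

If $p=p_1$, then $\alpha(\lambda)\leq\alpha(1/p_1)\leq A(r)$ by \eqref{eq:close}. It follows that $A(r)=\alpha(\lambda)$ on all of $\overline\Omega\setminus\Omega$. We may now define $u:\overline\Omega\to(0,\frac{\pi}{2})$ by $A(u)=\alpha(\lambda)$. It is smooth near $\overline\Omega$, and satisfies $u(y')=\rho$, $u>r$ on $\Omega$, and $u=r$ on $\overline\Omega\setminus\Omega$.

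\emph{Step 3: the vector field.} Let $B$ be a primitive of $1/(\cos^2s\,A'(s))$ on $(0,\frac{\pi}{2})$. On $\Omega\setminus\{y'\}$, set
\[
W=\frac{A(r)-A(u)}{A'(r)}\nabla r+\kappa\big(B(r)-B(u)\big)p^2\nabla\lambda .
\]
Extended by zero, $W$ is a locally Lipschitz tangent field on $\Sigma\setminus\{y'\}$ that vanishes on $\pr\Sigma$. From $\Delta p=-kp$ we get
\[
\div\frac{\nabla r}{A'(r)}=\frac{k\cot r}{A'(r)}(1-|\nabla r|^2).
\]
Also $A'(u)\nabla u=\kappa\nabla\lambda$. In the divergence of $W$ the two terms involving $\langle\nabla r,\nabla\lambda\rangle$ cancel, leaving
\begin{equation}\label{eq:divW}
\div W=|\nabla r|^2-k\cot r\,\frac{A(u)-A(r)}{A'(r)}(1-|\nabla r|^2)-\frac{\cos^2r}{\cos^2u}|\nabla u|^2\leq1
\end{equation}
on $\Omega\setminus\{y'\}$. Near $y'$ we have $W=-A(\rho)r^{1-k}\nabla r+O(r^{2-k})$. Apply the divergence theorem on $\Sigma\cap\{r>s\}$ and let $s\to0$. This gives
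\[
|\Sigma|\geq|\Omega|\geq A(\rho)|\Sph^{k-1}|=|B^k_\rho| .
\]

Suppose that equality holds. Then $y'=y$; otherwise $\varphi<c$ on $\pr\Sigma$, and $\Omega$ would miss a nonempty open subset of $\Sigma$. By \eqref{eq:divW}, $|\nabla r|=1$ and $\nabla u=0$ on $\Omega\setminus\{y\}$. So $u\equiv\rho$ on the component of $\Omega$ containing $y$, and this component is a geodesic cone of radius $\rho$ with vertex $y$. Being smooth at $y$, it is a totally geodesic disk. It is an orthogonal disk because $y$ maximises $\phi$, and its closure is $\Sigma$ by comparison of areas.
\end{proof}

\subsection{Codimension three}

\begin{proof}[Proof of Theorem \ref{thm:high}\textup{(b)}]
We first show that Proposition \ref{prop:contact} remains true for $n=k+3$ if $\theta\leq\frac{\pi}{4}$, that is, if $T\leq\frac12$. We keep the notation of its proof, except that now $F_x\cong\R^4$ and we set
\[
\Psi(b)=\int_{\cC}\cos\sigma\,(b-\beta)_+\,dx,\qquad\Psi_0(b)=\frac{2\omega_k}{k+2}b^{\frac{k+2}2}=\int_{B^k_\theta}\cos r\,(b-\sin^2r)_+ .
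\]
Lemma \ref{lem:area} gives
\[
\omega_{k+4}b^{\frac{k+4}2}=\int_{\cC}\cos\sigma\int_0^{a_x(b)}2\pi^2a^3\bar\jmath_x(a)\,da\,dx.
\]
Differentiating, and using $(k+2)(k+4)\omega_{k+4}=4\pi^2\omega_k$, we find that
\[
\cD(b):=\Psi(b)-\Psi_0(b)=\int_{\cC}\cos\sigma\;a_x(b)\,e_x(a_x(b))\,dx
\]
for almost every $b\in(0,T)$. Both $a_x(b)/\sqrt b$ and $e_x(a_x(b))$ are nonnegative and nondecreasing in $b$, hence so is $\cD(b)/\sqrt b$. Therefore $\cD'\geq0$ almost everywhere. Moreover, the left derivative $\cD'_-(T)$, which exists because $\Psi$ is convex, is at least $\cD(T)/(2T)$.

For $\beta<T$ we have $(1-T)^{-1/2}-\frac12\int_\beta^T(1-b)^{-3/2}db=1/\cos\sigma$. Multiply by $\cos\sigma$ and integrate over $\cC\cap\{\beta<T\}$. Then subtract the same identity for $B^k_\theta$. The result is
\begin{align*}
|\cC|-|B^k_\theta|&\geq\frac{\cD'_-(T)}{\sqrt{1-T}}-\frac12\int_0^T\frac{\cD'(b)}{(1-b)^{3/2}}\,db\\
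&\geq\frac{\cD(T)}{2\sqrt{1-T}}\Big(\frac1T-\frac1{1-T}\Big)\geq0,
\end{align*}
as claimed.

The proof of Proposition \ref{prop:SV} used the codimension only through Proposition \ref{prop:contact}. If $|D|<|B^k_{\pi/4}|$, then choosing $\varepsilon$ small enough there ensures that $\theta\leq\frac{\pi}{4}$ for every $\delta$. So (SV) holds for such $D\subset\Sph^{k+3}$, and Proposition \ref{prop:reduction} completes the proof.
\end{proof}

\begin{remark}
By Proposition \ref{prop:reduction}, the remaining cases of Conjecture \ref{conj} would follow from (SV) in arbitrary codimension. Our argument needs more derivatives of the spherical means $\bar\jmath_x$ as the dimension of $F_x$ grows, and Lemma \ref{lem:means} controls only one. The Euclidean counterpart of (SV) is a consequence of the sharp isoperimetric inequality for minimal submanifolds, which to our knowledge is available only up to codimension four \cite{HX26}.
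\end{remark}

\end{document}
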